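\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp resolvent estimates for Maxwell's equations]{Sharp resolvent estimates for time-harmonic Maxwell's equations in the fully anisotropic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Maxwell operator in three dimensions with constant, fully anisotropic permittivity and permeability. We determine all exponents for which a frequency-localized Limiting Absorption Principle holds from $L^p$ to $L^q$, endpoints included. They form a heptagon. We also determine the $L^p$-$L^q$-norm of the resolvent up to constants, except in two small triangles next to the diagonal. This range contains the one in which Schippa obtained sharp bounds for partially anisotropic media, but the bounds differ from those for the Half-Laplacian. The difference comes from the Hamiltonian circles of Fresnel's surface, whereas its conical points cause no loss.
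\end{abstract}

\maketitle

\section{Introduction and Main Results}

A homogeneous crystal is described by its \emph{permittivity} $\varepsilon$ and \emph{permeability} $\mu$, two symmetric positive definite $3\times3$ matrices, which need not commute. Currents $(J_e,J_m)$ oscillating with frequency $\omega$ generate fields $(\mathbf D,\mathbf B)$ according to
\begin{equation}
P(\omega,D)\begin{pmatrix}\mathbf D\\ \mathbf B\end{pmatrix}=\begin{pmatrix}J_e\\ J_m\end{pmatrix},\qquad
P(\omega,D)=\begin{pmatrix} i\omega&-\nabla\times\mu^{-1}\\ \nabla\times\varepsilon^{-1}& i\omega\end{pmatrix}.
\end{equation}
Let $L_0^p$ be the space of pairs of divergence-free fields in $L^p(\R^3)$. We ask how the norm of $P(\omega,D)^{-1}:L^p_0\to L^q_0$ depends on $\omega\in\C\setminus\R$.

The symbol is $P(\omega,\xi)=i(\omega-M(\xi))$ with $M(\xi)(d,b)=(\xi\times\mu^{-1}b,-\xi\times\varepsilon^{-1}d)$. The eigenvalues of $M(\xi)$ are $0,0,\pm\lambda_1(\xi),\pm\lambda_2(\xi)$, where $0<\lambda_1\le\lambda_2$ for $\xi\ne0$. The quartic
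\[
S=\{\lambda_1=1\}\cup\{\lambda_2=1\}
\]
is \emph{Fresnel's surface}. The medium is \emph{fully anisotropic} if $\mu\varepsilon^{-1}$ has three distinct eigenvalues, and \emph{partially anisotropic} otherwise. In the second case $S$ consists of two ellipsoids. In the first case it has four conical points, and its curvature changes sign along four curves, the Hamiltonian circles.

Throughout we write $(x,y)=(1/p,1/q)\in[0,1]^2$ and call $(1-y,1-x)$ the dual point. Set
\begin{align*}
\mathcal R_0&=\{0\le x-y\le\tfrac13\}\setminus\{(1,\tfrac23),(\tfrac13,0)\},\qquad O=(\tfrac12,\tfrac12),\\
\nu&=\max\{1-2(x-y),\;3y-1,\;2-3x\}.
\end{align*}

\medskip

Isotropic media were treated by Cossetti--Mandel \cite{CM}. For partially anisotropic media and $1<p,q<\infty$, Schippa \cite{S} proved
\begin{equation}\label{eq:half}
\|P(\omega,D)^{-1}\|_{L^p_0\to L^q_0}\sim\sum_\pm\|((-\Delta)^{\frac12}\pm\omega)^{-1}\|_{L^p\to L^q}.
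\end{equation}
By Kwon--Lee \cite{KL}, for $|\omega|=1$ this is comparable to $|\Im\omega|^{-\nu}$ on $\mathcal R_0$, outside the triangle with vertices $O$, $(\frac25,\frac3{10})$, $(\frac3{10},\frac3{10})$ and its dual. Schippa also obtained a local Limiting Absorption Principle (LAP) in the range $x>\frac23$, $y<\frac13$, $x-y\ge\frac12$ known from Guti\'errez \cite{Gu}. For fully anisotropic media, Mandel--Schippa \cite{MS} constructed solutions for real $\omega$. At bounded frequencies they require
\begin{equation}\label{eq:MS}
x>\tfrac34,\qquad y<\tfrac14,\qquad x-y\ge\tfrac23.
\end{equation}
They regularize the determinant of the symbol and do not estimate the resolvent at complex $\omega$. We know of no later improvement of \eqref{eq:MS}.

We remove the hypothesis of partial anisotropy from the results of \cite{S}. This brings in a new exponent:
\[
\alpha=\max\{1-\tfrac74(x-y),\;\tfrac14-x+2y,\;\tfrac54-2x+y\},\qquad \Gamma=\max\{0,\alpha,\nu\}.
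\]
Let $\mathcal T$ be the union of the closed triangle with vertices $O$, $(\frac{19}{50},\frac3{10})$, $(\frac3{10},\frac3{10})$ and its dual, with $O$ removed. It is strictly smaller than the set left out in \cite{KL,S}.

\begin{theorem}\label{thm:main}
Let the medium be fully anisotropic and $\omega\in\C\setminus\R$.

\noindent 1. For $1<p,q<\infty$, the operator $P(\omega,D)^{-1}:L^p_0\to L^q_0$ is bounded if and only if $(x,y)\in\mathcal R_0$, and then
\begin{equation}\label{eq:equiv}
\|P(\omega,D)^{-1}\|_{L^p_0\to L^q_0}\sim\sum_{j=1,2}\sum_\pm\|(\lambda_j(D)\pm\omega)^{-1}\|_{L^p\to L^q}.
\end{equation}

\noindent 2. For $1\le p,q\le\infty$ with $(x,y)\in\mathcal R_0\setminus\mathcal T$,
\begin{equation}\label{eq:sharp}
\|P(\omega,D)^{-1}\|_{L^p_0\to L^q_0}\sim|\omega|^{-1+3(x-y)+\Gamma}\,|\Im\omega|^{-\Gamma}.
\end{equation}
The lower bound holds on all of $\mathcal R_0$. The constants depend only on $\varepsilon,\mu,p,q$.
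\end{theorem}

In particular, \eqref{eq:half} is false for every fully anisotropic medium, since $\Gamma>\nu$ for $q=p'$ and $\frac32\le p<2$. The condition $x-y\le\frac13$ is due to high frequencies, and we deduce \eqref{eq:sharp} from the following local result. Let
\[
\mathcal E=\big([\tfrac{11}{12},1]\times\{\tfrac13\}\big)\cup\big(\{\tfrac23\}\times[0,\tfrac1{12}]\big)=\{\Gamma=\nu=0\}.
\]

\begin{theorem}\label{thm:local}
Let the medium be fully anisotropic, $1\le p\le q\le\infty$, and let $\beta\in C_c^\infty(\R^3)$ equal one near $S$. If $(x,y)\notin\mathcal T$, then for $0<\delta<\frac12$
\[
\|P(1\pm i\delta,D)^{-1}\beta(D)\|_{L^p_0\to L^q_0}\sim
\begin{cases}\delta^{-\Gamma},&(x,y)\notin\mathcal E,\\ |\log\delta|^{1/3},&(x,y)\in\mathcal E.\end{cases}
\]
The upper bound holds on all of $L^p$ and for every $\beta\in C_c^\infty$. The lower bound also holds on $\mathcal T$.
\end{theorem}

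Following \cite{S}, a \emph{local $L^p_0$-$L^q_0$-LAP} at $\omega\in\R\setminus0$ means the following: for each $\beta\in C_c^\infty$, the operators $P(\omega\pm i\delta,D)^{-1}\beta(D):L^p_0\to L^q_0$ stay bounded as $\delta\downarrow0$, and they converge in $\mathcal S'$ on each $J\in L^p_0$. Define
\[
\mathcal H=\{x>\tfrac23,\quad y<\tfrac13,\quad x-y\ge\tfrac47,\quad x-2y\ge\tfrac14,\quad 2x-y\ge\tfrac54\}.
\]
This heptagon has the vertices $(1,0)$, $(1,\frac13)$, $(\frac{11}{12},\frac13)$, $(\frac{25}{28},\frac9{28})$ and their duals.

\begin{theorem}[LAP in the fully anisotropic case]\label{thm:LAP}
Let the medium be fully anisotropic and $\omega\in\R\setminus0$. A local $L^p_0$-$L^q_0$-LAP holds if and only if $(x,y)\in\mathcal H$.

If $(1/p_1,1/q)\in\mathcal H$ and $(1/p_2,1/q)\in\mathcal R_0$, then $P(\omega\pm i\delta,D)^{-1}:L_0^{p_1}\cap L_0^{p_2}\to L^q_0$ is bounded uniformly in $0<\delta<\frac12$ and locally uniformly in $\omega$. For $J$ in this space, $P(\omega\pm i\delta,D)^{-1}J$ converges in $\mathcal S'$ to a solution $u_\pm\in L^q_0$ of $P(\omega,D)u_\pm=J$.
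\end{theorem}

For $q=p'$ the condition is $q\ge\frac{14}3$, compared with $q\ge6$ in \eqref{eq:MS}.

\begin{remark}
We do not determine the size of the norm on $\mathcal T$. Some exceptional set is necessary, because \eqref{eq:sharp} fails for $p=q\in[\frac32,3]\setminus\{2\}$, where $\Gamma=1$. Otherwise, parabolic rescaling at a curved point of $S$ and de Leeuw's theorem would make $(\tau-\eta_1^2-i)^{-1}$ an $L^p(\R^2)$-multiplier, against a theorem of Kenig--Tomas. This argument is due to He--Sikora \cite[Theorem~3.4]{HS}.

We expect \eqref{eq:sharp} at the other points of $\mathcal T$. This would include a Bochner--Riesz conjecture for the negatively curved part of $S$. For the sphere a proof of that conjecture has been announced \cite{OA}; we do not use it. For negative curvature, even the restriction conjecture is known only for $q>\frac{22}7$ (see \cite{GLX,CS}).
\end{remark}

Two geometric facts explain the gain over \cite{MS}, where only one principal curvature is used near the degenerate set. The Gaussian curvature blows up at the conical points, so they turn out to be harmless. Near a Hamiltonian circle, $S$ resembles the top of a torus, and there we prove estimates that are sharp in two parameters simultaneously.

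The number $\frac{14}3$ is the $L^2$-restriction exponent that the theory of Ikromov--M\"uller \cite{IM} gives for the graph of $(\eta_1+\eta_2^2)^2$. Multipliers concentrated near a circle in $\R^3$ also occur in Carleman estimates \cite{JKL}. Beyond the Stein--Tomas range we use Candy's bilinear theorem \cite{Ca}, cone decoupling \cite{BD}, the Whitney decomposition of Tao--Vargas--Vega \cite{TVV}, and the induction of Bourgain--Guth \cite{BG}. The separation condition for hyperbolic surfaces is due to Lee \cite{Le} and Vargas \cite{V}, and rescaling of strips was used for their restriction problem in \cite{GO,BMV}.

\medskip

\textit{Outline of the paper.} Section \ref{sec:red} reduces the system to scalar multipliers. Section \ref{sec:curved} treats non-vanishing curvature, and Section \ref{sec:deg} the conical points and the Hamiltonian circles. In Section \ref{sec:LAP} we sum the pieces, give matching examples, and finish the proofs. Section \ref{sec:eig} contains an application to eigenvalues. The geometry of $S$ is worked out in the Appendix.

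\section{Reduction to scalar multipliers}\label{sec:red}

We write $\|m\|$ for the $L^p\to L^q$ norm of $m(D)$. For scalar $m$ it is unchanged by conjugating $m$ and by passing to the dual point. Moreover,
\begin{equation}\label{eq:affine}
\|m\|=|\det T|^{x-y}\,\|m(\xi_0+T\,\cdot)\|\qquad(\xi_0\in\R^3,\ T\in GL_3(\R)).
\end{equation}
If $\Theta$ runs through rectangles or intervals whose doubles overlap boundedly, then
\begin{equation}\label{eq:orth}
\sum_\Theta\|1_\Theta(D)f\|_s^s\lesssim\|f\|_s^s\qquad(2\le s<\infty).
\end{equation}
For smooth cutoffs this is interpolation between $s=2$ and $s=\infty$, and the Hilbert transform gives the sharp cutoffs. The parameters $L,R,r,h,H,\theta$ are dyadic, and $N$ denotes an arbitrarily large exponent.

Let $a_1<a_2<a_3$ be the eigenvalues of $\mu\varepsilon^{-1}$. By simultaneous diagonalization and multiplication with a scalar, there is $T$ with $T^t\mu^{-1}T=(\det T) I$ and $T^t\varepsilon^{-1}T=(\det T)\diag(a_i)$. Since $T^t\xi\times T^tv=(\det T)T^{-1}(\xi\times v)$, conjugating with $T$ and substituting $\xi\mapsto T^t\xi$ reduces us to
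\[
\mu=I,\qquad\varepsilon^{-1}=\diag(a_1,a_2,a_3).
\]
The divergence conditions are preserved. Let $\mathcal K$ be the Gaussian curvature of $S$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:geo}
1. There is a union $\mathcal O$ of two lines through the origin with $\lambda_2-\lambda_1\sim\dist(\xi,\mathcal O)$. The set $S\cap\mathcal O$ consists of four points, the conical points.

\noindent 2. Near a conical point $\zeta$ we have $|\mathcal K(\xi)|\gtrsim|\xi-\zeta|^{-1}$. In suitable linear coordinates $w=(\eta,\tau)\in\R^2\times\R$, the functions $\Lambda_{j,r}(w)=r^{-1}(\lambda_j(\zeta+rw)-1)$ converge locally uniformly to $\frac14(\tau+(-1)^j|\eta|)$ as $r\downarrow0$. For $\eta\ne0$ they extend analytically in $(r,w)$ to $r=0$.

\noindent 3. The zero set of $\mathcal K$ consists of four disjoint ellipses in $S\setminus\mathcal O$. Near each of them there are affine coordinates in which the ellipse is $\{|\eta|=1,\ \tau=0\}$ and $S=\{\tau=\rho(\eta)^2\}$. Here $\rho$ is analytic, and $\rho=0$, $\nabla\rho\ne0$ on the unit circle.
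\end{lemma}

\subsection{Proof of the first part of Theorem \ref{thm:main}}\label{sub:high}
The matrix $M(\xi)$ is self-adjoint for $\langle\varepsilon^{-1}d,d'\rangle+\langle b,b'\rangle$, and its range is $\xi^\perp\times\xi^\perp$. Put $\lambda_0=0$ and $\lambda_{-j}=-\lambda_j$, and let $\Pi_j(\xi)$ be the spectral projections. Then
\begin{equation}\label{eq:spec}
P(\omega,\xi)^{-1}=i\sum_{|j|\le2}\frac{\Pi_j(\xi)}{\lambda_j(\xi)-\omega},\qquad
\Pi_0(d,b)=\Big(\frac{(\xi\cdot d)\,\varepsilon\xi}{\xi\cdot\varepsilon\xi},\frac{(\xi\cdot b)\,\xi}{|\xi|^2}\Big).
\end{equation}
We integrate $(z-M(\xi))^{-1}$ over a circle of radius $\sim\dist(\xi,\mathcal O)$ about $\lambda_j$ and differentiate. This gives
\begin{equation}\label{eq:proj}
|\partial^\gamma\Pi_j(\xi)|\lesssim\dist(\xi,\mathcal O)^{-|\gamma|}.
\end{equation}
Localize $\Pi_j$ to a cone about one line of $\mathcal O$ and rotate this line to the $\xi_3$-axis. On zero-homogeneous functions $\xi_3\partial_3=-\xi_1\partial_1-\xi_2\partial_2$, so \eqref{eq:proj} bounds all $\xi^\gamma\partial^\gamma\Pi_j$. By the Marcinkiewicz multiplier theorem, $\Pi_j(D)$ is bounded on $L^p$ for $1<p<\infty$.

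Since $\Pi_0(D)$ vanishes on $L^p_0$, \eqref{eq:spec} gives $\lesssim$ in \eqref{eq:equiv}. For $j\ne0$, the projection $\Pi_j$ has rank one and $\Pi_j(D)$ maps into $L^p_0$. So the converse follows from
\begin{equation}\label{eq:trace}
\operatorname{tr}\big(P(\omega,\xi)^{-1}\Pi_j(\xi)\big)=i(\lambda_j(\xi)-\omega)^{-1}.
\end{equation}

Let $\omega$ lie in a bounded set and $\beta=1$ on a large ball. On $L^p_0$, the operator $P(\omega,D)^{-1}(1-\beta(D))$ has the multiplier
\[
i(1-\beta)\big(M(\xi)+|\xi|\Pi_0(\xi)-\omega\big)^{-1}.
\]
This is a symbol of order $-1$, which depends smoothly on $\omega$, also for real $\omega$. Its kernel is $O(|\cdot|^{-2}\langle\cdot\rangle^{-N})$, so it is bounded from $L^p$ to $L^q$ on all of $\mathcal R_0$. For $\omega\notin\R$ we have $\beta P^{-1}\in C_c^\infty$, and boundedness on $\mathcal R_0$ follows.

Translation invariance forces $p\le q$. By scaling,
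\begin{equation}\label{eq:scale}
\|P(s\omega,D)^{-1}\|_{L^p_0\to L^q_0}=s^{-1+3(x-y)}\|P(\omega,D)^{-1}\|_{L^p_0\to L^q_0}\qquad(s>0).
\end{equation}
If $J\neq 0$ is divergence-free with $\hat J\in C_c^\infty(\R^3\setminus0)$, then $P(s\omega,D)^{-1}J$ has a non-zero limit as $s\to0$. Hence $x-y\le\frac13$ is necessary. \qed

\begin{remark}
For currents with non-zero divergence and $1<p,q<\infty$, \eqref{eq:spec} adds the term $|\omega|^{-1}\|(-\Delta)^{-\frac12}(\nabla\cdot J_e,\nabla\cdot J_m)\|_q$ to the upper bounds.
\end{remark}

\subsection{Passing to graphs}\label{sub:graph}
Suppose that $\Lambda=e(\eta,\tau)(\tau-\psi(\eta))$ near the support of a cutoff $\chi$, with $e\sim1$ smooth. The case $e\sim-1$ reduces to this by conjugation. For a contour in $\{\Re z>0\}$ around the range of $1/e$, Cauchy's formula gives
\[
\frac{\chi}{\Lambda-i\delta}=\frac1{2\pi i}\oint\frac{\chi}{ze-1}\,\frac{dz}{\tau-\psi(\eta)-i\delta z}.
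\]
The imaginary part of $z$ only translates $\tau$. Therefore
\begin{equation}\label{eq:graph}
\Big\|\frac\chi{\Lambda-i\delta}\Big\|\lesssim\sup_{\delta'\sim\delta}\Big\|\frac{b}{\tau-\psi(\eta)-i\delta'}\Big\|
\end{equation}
if $b=1$ on all $O(\delta)$-translates of $\supp\chi$ in the $\tau$-direction.

A smooth dyadic decomposition of the integral $i\int_0^\infty e^{-it\sigma-\delta t}dt$ yields, for $0<\delta\lesssim1$,
\begin{equation}\label{eq:dyadic}
\frac1{\sigma-i\delta}=\phi_1(\sigma)+\sum_{L\ge2}e^{-\delta L/4}L\,\phi_L(L\sigma).
\end{equation}
Here $\check\phi_1$ is bounded and supported in $[0,2]$, and the other $\check\phi_L$ lie in a bounded subset of $C_c^\infty([\frac12,2])$.

\section{Estimates for non-vanishing curvature}\label{sec:curved}

We consider
\begin{equation}\label{eq:mL}
m_L(\eta,\tau)=L\,b(\eta)\,\phi\big(L(\tau-\psi(\eta))\big),\qquad L\ge1,
\end{equation}
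with $\psi$ real and $b$, $\phi$ in bounded subsets of $C_c^\infty(\R^2)$, $\mathcal S(\R)$. The variables dual to $(\eta,\tau)$ are $(z,t)$. It will suffice to work at the point $(0,0)$ and on the sets
\[
\mathcal Q=[\tfrac12,1]\times[0,\tfrac12],\qquad \mathcal W=\{\tfrac14\le y<\tfrac3{10},\ y\le x<1-2y\}.
\]
On $\mathcal W$ we have $\nu=2-3x$ and $\alpha=1-\frac74(x-y)$. We begin with the Stein--Tomas argument, keeping track of the curvature.

\begin{lemma}\label{lem:ST}
Let $\supp\check\phi\subset[\frac12,2]$ and $0<\kappa\le1$. On a neighbourhood of $\supp b$ of fixed size, let $\psi$ be bounded in $C^\infty$ with $|\nabla^2\psi|\gtrsim1$ and $|\det\nabla^2\psi|\gtrsim\kappa$. Then $\|m_L\|\lesssim\kappa^{-(x-y)/2}L^\nu$ on $\mathcal Q\cup\{(0,0)\}$.
\end{lemma}

\begin{proof}
After a partition of unity and a rotation, $|\partial_1^2\psi|\gtrsim1$. Stationary phase in $\eta_1$ leaves a phase with second derivative $\det\nabla^2\psi/\partial_1^2\psi$ in $\eta_2$. Van der Corput's lemma gives
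\[
\Big|\int e^{i(z\cdot\eta+t\psi(\eta))}b(\eta)\,d\eta\Big|\lesssim\kappa^{-\frac12}|t|^{-1},
\]
which is the claim at $(1,0)$. The same bound for $|b|^2$ shows that $e^{it\psi(D)}|b|^2(D)$ maps $L^{4/3}(\R^2)$ to $L^4(\R^2)$ with norm $\lesssim\kappa^{-1/4}|t|^{-1/2}$. By fractional integration,
\[
\int|b(\eta)|^2|\hat f(\eta,\psi(\eta)+\sigma)|^2d\eta\lesssim\kappa^{-\frac14}\|f\|_{4/3}^2.
\]
Integration in $\sigma$ gives the claim at $(\frac34,\frac12)$. At $O$ and $(1,\frac12)$ we use Plancherel's theorem. Now $\nu$ is affine on the two triangles spanned by $(1,0)$, $(\frac34,\frac12)$ and one of these two points, so interpolation and duality cover $\mathcal Q$. At $(0,0)$ we use
\begin{equation}\label{eq:Bern}
\|\check m\|_1\lesssim R^{\frac32}\sum_{|\gamma|\le2}R^{-|\gamma|}\|\partial^\gamma m\|_2
\end{equation}
with $R=L$.
\end{proof}

\subsection{Bilinear estimates}
The following is the case of unit scale and two frequency variables of \cite[Theorem~1.4]{Ca}. It matters for us that the sets $\Omega_j$ may be large.

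\begin{theorem}[Candy]\label{thm:Candy}
Let $\frac{10}3<q\le4$ and $C_0\ge1$. For $j=1,2$ let $\psi_j$ be real and smooth on an open set $\Omega_j\subset\R^2$. Assume that its derivatives of orders $1$ to $10$ and the Lipschitz constant of $\nabla\psi_j$ are at most $C_0$, and that $|\nabla\psi_1(\eta)-\nabla\psi_2(\eta')|\ge C_0^{-1}$ on $\Omega_1\times\Omega_2$. For $\{j,k\}=\{1,2\}$ and all $(w,s)\in\R^3$, assume that the curve
\[
\Sigma_j=\{\eta\in\Omega_j\cap(w-\Omega_k):\ \psi_j(\eta)+\psi_k(w-\eta)=s\}
\]
has length at most $C_0$, and that for $\eta,\tilde\eta\in\Sigma_j$ and $\eta'\in\Omega_k$
\begin{equation}\label{eq:wedge}
\big|(\nabla\psi_j(\eta)-\nabla\psi_j(\tilde\eta))\wedge(\nabla\psi_j(\eta)-\nabla\psi_k(\eta'))\big|\ge C_0^{-1}|\eta-\tilde\eta|.
\end{equation}
If $\hat g_j$ is supported in $\Omega_j^*=\{\eta:\dist(\eta,\Omega_j^c)>C_0^{-1}\}$, then
\[
\|e^{it\psi_1(D)}g_1\,e^{it\psi_2(D)}g_2\|_{L^{q/2}(\R^3)}\lesssim_{q,C_0}\|g_1\|_2\|g_2\|_2.
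\]
\end{theorem}

We transfer this to multipliers by the localization argument of Fefferman and Stein \cite{Fe}.

\begin{lemma}\label{lem:bil}
In this situation, let $n_j$ be supported in $\Omega_j^*\times\R$ and satisfy
\[
|\partial^\gamma n_j|\lesssim L^{1+|\gamma|}\langle L(\tau-\psi_j(\eta))\rangle^{-1}\qquad(|\gamma|\le4).
\]
Then $\|n_1(D)f_1\,n_2(D)f_2\|_{q/2}\lesssim L^{2(2-3x)}\|f_1\|_p\|f_2\|_p$ for $2\le p\le q$.
\end{lemma}

\begin{proof}
Foliate by the surfaces $\tau=\psi_j+\sigma_j$, and apply Theorem \ref{thm:Candy} and Cauchy--Schwarz in $\sigma_j$. This proves the case $p=2$, also with $n_j$ replaced by $L^{-|\gamma|}\partial^\gamma n_j$.

Let $B_k=L(k+[0,1)^3)$ for $k\in\mathbb Z^3$, and $w_k=(1+|L^{-1}\cdot-k|^2)^2$. By the Leibniz rule, $w_k\,n_j(D)(1_{B_k}f)$ is a sum of $O(1)$ terms $(L^{-|\gamma|}\partial^\gamma n_j)(D)\tilde f$ with $|\gamma|\le4$ and $|\tilde f|\lesssim1_{B_k}|f|$. Hence
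\[
\|n_1(D)f_1\,n_2(D)f_2\|_{L^{q/2}(B_l)}\lesssim L\prod_{j=1,2}\sum_k\langle l-k\rangle^{-4}\|f_j\|_{L^2(B_k)}.
\]
Take the $\ell^{q/2}$-norm in $l$. The claim follows from the inequalities of H\"older and Young, $\ell^p\subset\ell^q$, and $\|f\|_{L^2(B_k)}\le L^{3(\frac12-x)}\|f\|_{L^p(B_k)}$.
\end{proof}

\subsection{Beyond the Stein--Tomas range}
We call $\psi$ \emph{admissible} if the following hold with uniform constants: $\psi$ has a bounded holomorphic extension to a complex neighbourhood of $\supp b$ of fixed size, $|\det\nabla^2\psi|\gtrsim1$ on $\supp b$, and the graph of $\psi$ lies in the zero set of a non-zero polynomial of degree at most four. The curvature may have either sign.

\begin{proposition}\label{prop:BR}
If $\psi$ is admissible, then $\|m_L\|\lesssim L^\nu$ on $\mathcal W$.
\end{proposition}

Let $\mathcal F$ be the set of holomorphic functions on $\{\eta\in\C^2:|\eta|<10\}$ that are real at real points, satisfy the above algebraic condition, and differ by at most $\epsilon_0$ from one of the forms $\frac12(\pm\eta_1^2\pm\eta_2^2)$. We fix $\epsilon_0$ so small that the Hessians differ by at most $\frac1{10}$ for $|\eta|\le9$. By Montel's theorem, $\mathcal F$ is compact under locally uniform convergence.

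Let $\mathbb D$ be the closed real disc of radius $2$. For $\psi\in\mathcal F$ the map $\nabla\psi$ is injective on $\mathbb D$. Put
\[
G(\eta,\eta')=\langle\nabla^2\psi(\eta)n^\perp,n^\perp\rangle\,\langle\nabla^2\psi(\eta')n^\perp,n^\perp\rangle,\qquad n=\nabla\psi(\eta)-\nabla\psi(\eta').
\]
Consider a line $\eta_0+\R v$ with $\eta_0\in\mathbb D$, $|v|=1$, $\eta_0\perp v$. We call it \emph{$K$-flat} if $|\partial_v^2\psi(\eta_0+sv)|\le K^{-1}$ for all complex $s$ with $|s|\le7$.

\begin{lemma}\label{lem:narrow}
There is an absolute constant $n_0$, and for each $K\geq1$ there is $c_K>0$, with the following property. If $\psi\in\mathcal F$, $X\subset\mathbb D$ and $|G|\le c_K$ on $X\times X$, then $X$ lies in the $K^{-1}$-neighbourhood of a union of at most $n_0$ points and $K$-flat lines.
\end{lemma}

\begin{proof}
Suppose first that $G=0$ on $X\times X$. Call a line with normal $v$ \emph{null} at $\nabla\psi(\eta)$ if it contains this point and $\partial_v^2\psi(\eta)=0$. Each point has at most two null lines, and the line through two points of $\nabla\psi(X)$ is null at one of them. So if $k$ of these points contain no collinear triple, then $\binom k2\le2k$, that is, $k\le5$. Taking a maximal such set, we see that $\nabla\psi(X)$ is covered by ten lines. Each of them is null at all but at most one of its points in $\nabla\psi(X)$. Thus $X$ is covered by ten points and ten sets
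\[
Z=\{\eta\in\mathbb D:\ \partial_v\psi(\eta)=c,\ \partial_v^2\psi(\eta)=0\}.
\]

The real graph of $\psi$ is semi-algebraic of bounded complexity. Indeed, in a cylindrical decomposition adapted to the polynomial and the disc, it is the relative closure of a union of cells. Hence $Z$ has bounded complexity and $O(1)$ connected components (see \cite[Chapter~2]{BCR}). A component is a point or an arc of the smooth curve $\{\partial_v\psi=c\}$. Along such an arc the normal $\nabla\partial_v\psi$ is orthogonal to $v$, so the arc is a segment parallel to $v$. By analyticity, $\partial_v^2\psi$ vanishes on the whole complex line through it. Thus $X$ is covered by at most $n_0$ points and lines of this kind.

If the lemma failed for some $K$, there would be counterexamples $(\psi_k,X_k)$ with $\sup_{X_k\times X_k}|G|\to0$. Along a subsequence, $\psi_k\to\psi$ in $\mathcal F$ and $\overline{X_k}\to X$ in the Hausdorff metric. The lines found above for $(\psi,X)$ are $K$-flat for $\psi_k$ when $k$ is large. This is a contradiction.
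\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BR}]
In this proof $L\ge1$ is real. Fix $\phi$, and fix $b_0\in C_c^\infty(\mathbb D)$ equal to one on the unit disc. Let $A<\infty$ be the supremum of $L^{-\nu}\|m_L\|$ over $\psi\in\mathcal F$ and $1\le L\le L_0$, with $b=b_0$. For admissible $\psi$, cut $b$ into $O(1)$ small pieces. On each piece, subtracting an affine function and rescaling parabolically turns $\psi$ into a member of $\mathcal F$. Thus
\begin{equation}\label{eq:ind}
\|m_L\|\lesssim(1+A)L^\nu\qquad(\psi\text{ admissible},\ 1\le L\le L_0).
\end{equation}
It remains to bound $A$ independently of $L_0$. Let $K$ be large, $\psi\in\mathcal F$, $b=b_0$ and $F=m_L(D)f$. For $L\le K^2$ we have $\|m_L\|\le C(K)$, so let $K^2\le L\le L_0$.

\emph{Rectangles.} Choose a maximal $K^{-1}$-separated family of $K$-flat lines. Let $\mathcal P$ consist of the corresponding rectangles $\{\eta_0+sv+s'v^\perp:|s|\le3,\ |s'|\le C/K\}$ and of the squares of a $K^{-1}$-grid that meet $\mathbb D$. Every set $X$ as in Lemma \ref{lem:narrow} is covered by $n_1=O(1)$ members of $\mathcal P$.

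If $\eta$ lies in the double of one of the long rectangles, then $|\partial_v^2\psi(\eta)|\lesssim K^{-1}$. So $v$ is within $O(K^{-1})$ of one of the at most two null directions of $\nabla^2\psi(\eta)$. Hence the doubles overlap boundedly, and \eqref{eq:orth} holds for $\mathcal P$ uniformly in $K$.

For a long rectangle, the phase $K\psi(\eta_0+u_1v+K^{-1}u_2v^\perp)$ has the same Hessian determinant as $\psi$. By flatness, its second derivatives are bounded for complex $|u_1|\le7$, $|u_2|\lesssim1$. After subtracting an affine function, it is therefore admissible with absolute constants. The substitution, which also scales $\tau$ by $K^{-1}$, has Jacobian $K^{-2}$ and replaces $L$ by $L/K$. Since $1-2(x-y)-\nu=-(1-x-2y)$, \eqref{eq:affine} and \eqref{eq:ind} give
\begin{equation}\label{eq:strip}
\|1_\Theta(D)F\|_q\lesssim K^{-(1-x-2y)}(1+A)L^\nu\|1_\Theta(D)f\|_p\qquad(\Theta\in\mathcal P).
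\end{equation}
For the squares, parabolic rescaling gives twice this exponent of $K$.

\emph{A pointwise alternative.} Cut the plane along all lines containing a side of a member of $\mathcal P$, and along a grid of mesh $d=d(K)$. At most $C_K$ open cells $\vartheta$ meet $\mathbb D$. They are convex polygons, and $F=\sum_\vartheta F_\vartheta$ with $F_\vartheta=1_\vartheta(D)F$. At a given point of $\R^3$, let $X$ be the part of $\mathbb D$ covered by the cells with $|F_\vartheta|\ge|F|/(2C_K)$.

Suppose that $|G(\eta^1,\eta^2)|>c_K$ for two points of $X$. Then $|F|\le2C_K|F_{\vartheta_1}F_{\vartheta_2}|^{1/2}$ for their cells. Let $\Omega_j$ be the disc of radius $10d$ about $\eta^j$, and let $n=\nabla\psi(\eta^1)-\nabla\psi(\eta^2)$. By the mean value theorem, each chord of $\Sigma_j$ is orthogonal to a vector $n+O(d)$. So the left side of \eqref{eq:wedge} equals
\[
|\eta-\tilde\eta|\,\big(|n|^{-1}|\langle\nabla^2\psi(\eta^j)n^\perp,n^\perp\rangle|+O_K(d)\big).
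\]
For small $d$, Lemma \ref{lem:bil} applies and yields $\|F_{\vartheta_1}F_{\vartheta_2}\|_{q/2}^{1/2}\le C(K)L^\nu\|f\|_p$.

Otherwise $X$ lies in a union $U$ of $n_1$ members of $\mathcal P$. Each cell is contained in $U$ or disjoint from it, so $|F|\le2|1_U(D)F|$. By inclusion--exclusion,
\[
|F|^q\lesssim\sum_{k=1}^{n_1}\ \sum_{\Theta_1,\dots,\Theta_k\in\mathcal P}|1_{\Theta_1}(D)\cdots1_{\Theta_k}(D)F|^q.
\]
By repeated use of \eqref{eq:orth}, the integral of the right side is $\lesssim\sum_\Theta\|1_\Theta(D)F\|_q^q$. We estimate this by \eqref{eq:strip}, $\ell^p\subset\ell^q$ and \eqref{eq:orth}.

Together, the two cases give $A\le C(K)+CK^{-(1-x-2y)}(1+A)$. Since $x+2y<1$, a large $K$ concludes the proof.
\end{proof}

\section{Conical points and Hamiltonian circles}\label{sec:deg}

Let $\mathcal G=(\mathcal Q\setminus\{O\})\cup\mathcal W\cup\{(0,0)\}$.

\subsection{Conical points}
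By Lemma \ref{lem:geo}, for small $r$ the surface $\{\Lambda_{j,r}=0\}$ is given over $|\eta|\sim1$ as the graph of a function $\psi_r$. It is analytic in $(r,\eta)$ and satisfies
\[
\psi_0=\pm|\eta|,\qquad|\det\nabla^2\psi_r|\gtrsim r.
\]

\begin{lemma}\label{lem:cone}
Let $m_L$ be as in \eqref{eq:mL} with $\psi=\psi_r$, $\supp b\subset\{|\eta|\sim1\}$ and $\supp\check\phi\subset[\frac12,2]$. For each $(x,y)\in\mathcal G$ there is $c>0$ with
\[
r^{3(x-y)-1}\|m_L\|\lesssim r^c(L/r)^\nu.
\]
\end{lemma}

\begin{proof}
Outside $\mathcal W$, Lemma \ref{lem:ST} gives this with $c=\frac52(x-y)-1+\nu$. We have $c\ge\frac12(x-y)$, and $c=1$ at $(0,0)$.

On $\mathcal W$ we must show $\|m_L\|\lesssim r^{c+3y-1}L^\nu$. Writing $\phi$ as a rapidly convergent sum of translates of bump functions, we may assume that $\phi\in C_c^\infty([-1,1])$ instead. Then $m_L$ is supported within $O(\kappa)$ of the cone, where $\kappa=\max(r,L^{-1})$. Split $m_L$ smoothly into $\sim\kappa^{-1/2}$ sectors $m_\Theta$ of aperture $\kappa^{1/2}$.

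After a rotation, substitute $\eta=(u_1,\kappa^{1/2}u_2)$ and $\tau=\pm u_1+\kappa u_3$. If $\kappa=L^{-1}$, then $L^{-1}m_\Theta$ becomes a Schwartz function with uniform bounds. If $\kappa=r$, the new phase $r^{-1}(\psi_r(u_1,r^{1/2}u_2)\mp u_1)$ is admissible and Proposition \ref{prop:BR} applies. In both cases
\[
\|m_\Theta\|\lesssim\kappa^{\frac32(x-y)-1}(\kappa L)^{\nu}.
\]
Cone decoupling \cite[Theorem~1.2]{BD} states that
\[
\Big\|\sum_\Theta F_\Theta\Big\|_q\lesssim_\epsilon\kappa^{-\epsilon}\Big(\sum_\Theta\|F_\Theta\|_q^2\Big)^{1/2}\qquad(2\le q\le6)
\]
for functions with Fourier support in these sectors. With H\"older's inequality in $\Theta$ and \eqref{eq:orth}, we obtain
\[
\|m_L\|\lesssim\kappa^{-\epsilon-\frac12(\frac12-x)}\max_\Theta\|m_\Theta\|\lesssim\kappa^{\frac34-x-\frac32y-\epsilon}L^\nu.
\]
On $\mathcal W$ we have $(\frac34-x-\frac32y)-(3y-1)>\frac34-\frac52y>0$ and $3y-1<0$. For small $c$ and $\epsilon$, the last power of $\kappa$ is thus at most $\kappa^{c+3y-1}\le r^{c+3y-1}$.
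\end{proof}

\subsection{Hamiltonian circles}
Let $\rho$ be as in Lemma \ref{lem:geo}, let $h$ be small, and $L\ge1$. A multiplier has \emph{type $(h,L)$} if it is of the form
\[
n(\eta,\tau)=h^{-2}L\;g\big(\varrho,\,L(h^{-2}\tau-\varrho^2)\big),\qquad\varrho=\pm h^{-1}\rho(\eta)+v_0.
\]
Here $|v_0|\lesssim1$, and $g(v,\sigma)$ lies in a bounded subset of $\mathcal S(\R^2)$ and is supported in $\{v\sim1\}$. For $L>1$ we require in addition that $g=b(v)\phi(\sigma)$ with $\supp\check\phi\subset[\frac12,2]$.

\begin{proposition}\label{prop:Ham}
For $(x,y)\in\mathcal G$, multipliers of type $(h,L)$ satisfy
\[
\|n\|\lesssim h^{-2\tilde\alpha}L^\nu.
\]
Here $\tilde\alpha=\max(\alpha,-\frac18)$ if $x>y$, and $\tilde\alpha$ is some number in $(\alpha,\nu)$ if $x=y$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\mathcal W$ and the point $(\frac12,\frac14)$.} After a partition of unity and a rotation, $\hat f$ is supported in $\{\eta_1>0,\ |\eta_2|\le\theta_0\}$ with $\theta_0$ small. Let $\theta_*\sim C_1h^{1/2}$, where $C_1$ is large. Put $f_I=1_I(D_2)f$ and $F_I=n(D)f_I$. The Whitney decomposition gives
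\[
(n(D)f)^2=\sum_{\theta_*\le\theta\le\theta_0}\ \sum_{(I_1,I_2)}F_{I_1}F_{I_2}.
\]
The inner sum is over pairs of dyadic intervals of length $\theta$ with $\theta\le\dist(I_1,I_2)\le2\theta$. For $\theta=\theta_*$, equal and adjacent intervals also occur. We claim that
\begin{equation}\label{eq:pair}
\|F_{I_1}F_{I_2}\|_{q/2}\lesssim A_\theta^2\,\|f_{I_1}\|_p\|f_{I_2}\|_p,\qquad A_\theta=h^{-2}(h^4/\theta)^{x-y}L^\nu.
\end{equation}

We may multiply $n$ by a smooth cutoff to the sector over $\frac98I_j$. Rotate so that both sectors are within $O(\theta)$ of $(1,0)$, and substitute
\[
\eta=(1+hu_1,\ hu_2/\theta),\qquad\tau=h^2u_3.
\]
The Jacobian is $h^4/\theta$, and $h^2n$ becomes $Lg(\varrho,L(u_3-\varrho^2))$. Since $\partial_2\rho(1,0)=0$, the derivatives in $u=(u_1,u_2)$ satisfy
\begin{equation}\label{eq:varrho}
|\nabla\varrho|\lesssim1,\qquad|\nabla^k\varrho|\lesssim h\theta^{-2}\lesssim C_1^{-2}\quad(k\ge2)
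\end{equation}
as long as $|\eta-(1,0)|\lesssim\theta$.

Suppose that $\dist(I_1,I_2)\ge\theta$. Let $U_j$ be the open convex hull of the sector of $\{|\rho|\le Ch\}$ over $\frac54I_j$. In the $\eta$-plane, $U_1$ and $U_2$ are within $O(\theta^2)$ of two arcs of the unit circle at distance $\sim\theta$. On the circle $\nabla\rho$ is radial. In the $u$-variables this gives
\begin{equation}\label{eq:trans}
|\nabla\varrho(u)\wedge\nabla\varrho(u')|\sim1\qquad(u\in U_1,\ u'\in U_2).
\end{equation}
We check the hypotheses of Theorem \ref{thm:Candy} for $\psi_j=\varrho^2$ and $\Omega_j=U_j\cap\{c<\varrho<C\}$. The derivative bounds and the transversality follow from \eqref{eq:varrho} and \eqref{eq:trans}. By \eqref{eq:trans} and the mean value theorem, $u\mapsto(\varrho(u),\varrho(w-u))$ is bi-Lipschitz on the convex set $U_j\cap(w-U_k)$. It maps $\Sigma_j$ into the arc $\{v^2+v'^2=s,\ v,v'\sim1\}$. Hence $\Sigma_j$ has bounded length, and $|\varrho(u)-\varrho(\tilde u)|\sim|u-\tilde u|$ on it. The wedge product in \eqref{eq:wedge} equals
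\[
-4(\varrho(u)-\varrho(\tilde u))\,\varrho(u')\,\nabla\varrho(u)\wedge\nabla\varrho(u')+O(C_1^{-2}|u-\tilde u|).
\]
So \eqref{eq:wedge} holds once $C_1$ is fixed large enough, and Lemma \ref{lem:bil} proves \eqref{eq:pair}.

For equal or adjacent intervals, $\theta=\theta_*$ and $u$ ranges over a bounded set. On bounded complex sets we have $\varrho=c_1u_1+c_2u_2^2+v_0+O(h^{1/2})$ with $|c_1|,|c_2|\sim1$. Thus $\det\nabla^2(\varrho^2)=8c_1^2c_2\varrho+O(h^{1/2})$, and $\varrho^2$ is admissible. For $L>1$, \eqref{eq:pair} follows from H\"older's inequality and Proposition \ref{prop:BR} or Lemma \ref{lem:ST}. For $L=1$, Young's inequality suffices.

For fixed $\theta$ the sets $I_1+I_2$ overlap boundedly. Interpolation between $L^1$ and $L^2$ gives
\[
\Big\|\sum F_{I_1}F_{I_2}\Big\|_{q/2}^{q/2}\lesssim\sum\|F_{I_1}F_{I_2}\|_{q/2}^{q/2}\lesssim A_\theta^q\sum_I\|f_I\|_p^q\lesssim A_\theta^q\|f\|_p^q.
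\]
Therefore $\|n\|^2\lesssim\sum_\theta A_\theta^2$. If $x>y$, we get $\|n\|\lesssim A_{\theta_*}\sim h^{-2\alpha}L^\nu$. If $x=y$, we lose a power of $|\log h|$, which is acceptable because $\alpha=1<\nu$.

\smallskip

\emph{Step 2: $y=\frac12$ and the point $(0,0)$.} Regarding $n$ as a function of $(\rho,\tau)$, we have
\begin{equation}\label{eq:size}
|n|\lesssim h^{-2}L,\qquad\int|n|\,d\rho\lesssim h^{-1}\langle\tau/h^2\rangle^{-N}.
\end{equation}
Let $1\le p\le\frac65$, and let $\tilde f$ be the Fourier transform of $f$ in $t$. The Stein--Tomas theorem for the level curves of $\rho$ gives
\begin{equation}\label{eq:slice}
\|n(D)f\|_2^2\lesssim\int\Big(\int|n|^2d\rho\Big)\|\tilde f(\cdot,\tau)\|_{L^p(\R^2)}^2\,d\tau\lesssim Lh^{-3}h^{2(2x-1)}\|f\|_p^2.
\end{equation}
In the last step we used H\"older's inequality and $\|\tilde f\|_{L^{p'}_\tau L^p_z}\le\|\tilde f\|_{L^p_zL^{p'}_\tau}\lesssim\|f\|_p$. Together with Plancherel's theorem and the dual of Step 1, we have shown
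\begin{equation}\label{eq:top}
\|n\|\lesssim h^{-2\alpha}L^\nu\qquad\text{for }y=\tfrac12,\quad x\in\{\tfrac12,\tfrac34,\tfrac56,1\}.
\end{equation}
At $(0,0)$, \eqref{eq:Bern} with $R=Lh^{-2}$ gives $\|n\|\lesssim h^{-7/2}L^2$. So we may take $\tilde\alpha=\frac74$ there.

\smallskip

\emph{Step 3: the kernel.} We claim that $k=\check n$ satisfies
\begin{equation}\label{eq:kernel}
|k(z,t)|\lesssim hL^{-1}\min(\langle z\rangle,h^{-1})^{-\frac12}.
\end{equation}
The curves $\{\rho=s\}$ have positive curvature. By stationary phase,
\[
\int_{\rho=s}e^{iz\cdot\eta}\frac{d\sigma(\eta)}{|\nabla\rho|}=\sum_{l=1,2}e^{i\Phi_l(z,s)}B_l(z,s),\qquad|\partial_s^jB_l|\lesssim\langle z\rangle^{-\frac12}.
\]
The $\Phi_l$ are the extrema of $z\cdot\eta$ on the curve, so $|\partial_s\Phi_l|\sim|z|$ and $|\partial_s^2\Phi_l|\lesssim|z|$. Let $\check g$ be the inverse Fourier transform of $g$ in $\sigma$. With $s=\pm h(v-v_0)$, the coarea formula gives
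\[
k(z,t)=ch\sum_l\int e^{i(th^2v^2+\Phi_l(z,s))}B_l(z,s)\,\check g(v,th^2/L)\,dv.
\]
For $L\lesssim1$ this implies \eqref{eq:kernel}. Otherwise $th^2\sim L$ and $v\sim1$. If $h|z|\not\sim L$, one integration by parts gains $L^{-1}$. If $h|z|\sim L$, the phase has second derivative $\sim L$, because $h$ is small. Van der Corput's lemma then gains $L^{-1/2}$, while $\langle z\rangle^{-1/2}\sim(h/L)^{1/2}$. This proves \eqref{eq:kernel}.

\smallskip

\emph{Step 4: the square $\mathcal Q$.} By duality, let $x+y\ge1$. Decompose smoothly $k=k_\infty+\sum_{1\le R\le1/h}k_R$, where $k_\infty$ is supported in $|z|\gtrsim h^{-1}$ and $k_R$ in $\langle z\rangle\sim R$.

The multiplier $\hat k_\infty$ is $n$ minus an average of translates of $n$, so it satisfies \eqref{eq:top}. By \eqref{eq:kernel} it satisfies the same bound at $(1,0)$, where $\alpha=-\frac34$ and $\nu=-1$. Both exponents are affine on each triangle spanned by $(1,0)$ and two consecutive points from \eqref{eq:top}. Hence $\|\hat k_\infty\|\lesssim h^{-2\alpha}L^\nu$.

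The multiplier $\hat k_R$ is the convolution of $n$ in $\eta$ with a normalized Schwartz function at scale $R^{-1}\ge h$. So \eqref{eq:size} gives
\[
|\hat k_R|\lesssim h^{-1}R\,\langle R(|\eta|-1)\rangle^{-N}\langle\tau/h^2\rangle^{-N}.
\]
Arguing as in \eqref{eq:slice} with concentric circles, and using \eqref{eq:kernel}, we find
\[
h^{2\alpha}\|\hat k_R\|\lesssim
\begin{cases}
hR&\text{at }O,\\
(hR)^{1/2}&\text{at }(\tfrac56,\tfrac12)\text{ and }(1,\tfrac12),\\
(hR)^{-1/2}L^{-1}&\text{at }(1,0).
\end{cases}
\]
Interpolation yields $\|\hat k_R\|\lesssim h^{-2\alpha}(hR)^{s}L^{2y-1}$ with $s=2\alpha-1+2(x-y)$. Note that $2y-1\le\nu$. If $s>0$, the sum over $R$ is $\lesssim h^{-2\alpha}L^\nu$. If $s\le0$, then $x-y\ge\frac23$, since $s\ge1-\frac32(x-y)$. In that case the sum is $\lesssim h^{2(x-y)-1}|\log h|L^\nu\lesssim h^{1/4}L^\nu$. The proof is complete.
\end{proof}

\section{Sharp resolvent bounds and LAP}\label{sec:LAP}

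As $M(\xi)$ is real and odd, reflection and conjugation allow us to replace $\omega$ by $-\omega$ or $\bar\omega$. In Theorem \ref{thm:local} it therefore suffices to consider $\omega=1+i\delta$ with $\delta$ small.

\subsection{Proof of the upper bound in Theorem \ref{thm:local}}
At $O$ the bound is $|P^{-1}|\lesssim\delta^{-1}$. Let $(x,y)\in\mathcal G$, and for $0<\delta\le1$ put
\[
\mathcal N(\delta)=\delta^{-\max(\nu,0)}\quad\text{if }\nu\ne0,\qquad\mathcal N(\delta)=\log(2/\delta)\quad\text{if }\nu=0.
\]
Then $\sum_LL^\nu e^{-c\delta L}\lesssim\mathcal N(\delta)$. Assume for now that $(x,y)\notin\mathcal E$, so that $\mathcal N(\delta)\lesssim\delta^{-\Gamma}$. We decompose $\beta P^{-1}$ by a finite partition of unity. The parts away from $S$ are bounded in $C_c^\infty$. Near $S\setminus\mathcal O$ only one term of \eqref{eq:spec} is singular, and \eqref{eq:graph} applies to it.

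\smallskip

\emph{Non-vanishing curvature.} By \eqref{eq:dyadic}, Lemma \ref{lem:ST} and Proposition \ref{prop:BR}, these parts have norm $\lesssim\mathcal N(\delta)$. The term with $\phi_1$ has a kernel in $L^1\cap L^\infty$.

\smallskip

\emph{Conical points.} Decompose into shells $|\xi-\zeta|\sim r\geq\delta$ and a ball of radius $r\sim\delta$, and substitute $\xi=\zeta+rw$. On the ball, and on the shells away from the cone $|\tau|=|\eta|$, the matrix $rP^{-1}$ is bounded. Since $\partial P^{-1}=-P^{-1}(\partial P)P^{-1}$, so are its $w$-derivatives. Near the cone, \eqref{eq:proj} shows that $rP^{-1}$ equals $i\Pi_j/(\Lambda_{j,r}-i\delta/r)$ up to a uniformly smooth term, and that $\Pi_j$ is uniformly smooth in $w$. We apply \eqref{eq:graph} and \eqref{eq:dyadic} with $\delta/r$, and then Lemma \ref{lem:cone}. With $R=L/r$, the total is at most a constant times
\[
\sum_{\delta\le r\le1}r^{3(x-y)-1}+\sum_{r\le1}r^c\sum_{R\geq1}R^\nu e^{-c\delta R}\lesssim\delta^{-\Gamma}+\mathcal N(\delta).
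\]
Indeed, the first sum is bounded if $x-y>\frac13$. Otherwise $\alpha>0$ and $r^{3(x-y)-1}\le r^{-\alpha}$.

\smallskip

\emph{Hamiltonian circles.} We have to estimate $m=b(\rho)b(\tau)(\tau-\rho^2-i\delta)^{-1}$, where $b$ has small support. Write $m=\sum_{\delta^{1/2}\le h\ll1}m_h$, where $m_h$ is smoothly localized to $|\tau|\sim h^2$, or to $|\tau|\lesssim h^2$ for the smallest $h$. Then split $m_h$ dyadically in $\rho$. The parts $|\rho|\sim H\gg h$ have the form
\begin{equation}\label{eq:regular}
H^{-2}g(\rho/H,\tau/h^2),\qquad g\text{ bounded in }C_c^\infty(\R^2),
\end{equation}
and so does the part $|\rho|\ll h$, with $H=h$. In the part $|\rho|\sim h$ we use \eqref{eq:dyadic} with $\sigma=(\tau-\rho^2)/h^2$ and with $\delta/h^2$ for $\delta$. The term with $\phi_1$ is again of the form \eqref{eq:regular}. Up to the cutoff in $\tau$, the other terms are $e^{-\delta L/(4h^2)}$ times multipliers of type $(h,L)$, one for each sign of $\rho$.

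A dilation in $\tau$ turns \eqref{eq:regular} into a multiplier of type $(H,1)$, if $v_0$ is a large constant. So its norm is $\lesssim(h/H)^{2(x-y)}H^{-2\tilde\alpha}$. Since $\tilde\alpha+x-y>0$, we can sum over $H$, and Proposition \ref{prop:Ham} gives
\begin{equation}\label{eq:mh}
\|m_h\|\lesssim h^{-2\tilde\alpha}\mathcal N(\delta/h^2).
\end{equation}
If $\tilde\alpha\ne\max(\nu,0)$, the sum over $h$ is $\lesssim\delta^{-\Gamma}$. If $\tilde\alpha=\max(\nu,0)$, each term is $\lesssim\delta^{-\Gamma}$, and we avoid a logarithmic loss in one of two ways.

On $\mathcal Q$, this case does not occur for $x=1$ or $y=0$. Hence $1<p\le2\le q<\infty$. The Littlewood--Paley inequality in $\tau$ and Minkowski's inequality, used in both $L^q$ and $L^p$, give
\begin{equation}\label{eq:LP}
\|m\|\lesssim\sup_h\|m_h\|.
\end{equation}

On $\mathcal W$, this case is the line $5x+7y=4$, and we use Bourgain's summation argument \cite{Bo}. Let $\frac14<y<\frac3{10}$. For sets $E_1,E_2$ of finite measure, \eqref{eq:mh} at $(x,y\pm\epsilon)$ gives
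\[
|\langle m_h(D)1_{E_1},1_{E_2}\rangle|\lesssim\delta^{-\nu}|E_1|^x|E_2|^{1-y}\min_\pm\,(h^{7/2}|E_2|)^{\pm\epsilon}.
\]
Summing in $h$, we obtain restricted weak type with constant $\lesssim\delta^{-\nu}$ along an open segment. Both $p$ and $q$ vary along it, $p\le q$, and $\nu$ is affine. So real interpolation gives the strong bound on the segment.

\smallskip

\emph{The set $\mathcal E$.} By duality, let $y=\frac13$ and $x\ge\frac{11}{12}$. Suppose that $\|F_L\|_{q_\pm}\le B_\pm L^{\pm3\epsilon}c_L$, where $1/q_\pm=\frac13\pm\epsilon$. Then
\begin{equation}\label{eq:cube}
\Big\|\sum_LF_L\Big\|_3\lesssim(B_+B_-)^{\frac12}\|c_L\|_{\ell^3}.
\end{equation}
To see this, expand the cube. For $L_1\le L_2\le L_3$, H\"older's inequality with exponents $q_+,3,q_-$ gains the factor $(L_1/L_3)^{3\epsilon}$.

Near our point $\nu=3y-1$. So we can use \eqref{eq:cube} in place of the triangle inequality in all three sums over $L$ or $R$ above, with the exponential factors as $c_L$. This replaces $\mathcal N$ by $|\log\delta|^{1/3}$. In \eqref{eq:mh}, $\tilde\alpha$ is replaced by the mean of its values at $(x,\frac13\pm\epsilon)$. For small $\epsilon$ this mean is negative if $x>\frac{11}{12}$, and we sum in $h$ directly. It is zero if $x=\frac{11}{12}$, and we use \eqref{eq:LP}.

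\smallskip

\emph{The remaining exponents.} The square $\mathcal Q$ is now settled, and by duality it remains to treat $x<\frac12$. For $\frac14<y_0<\frac3{10}$ let $Y=(\frac{4-7y_0}5,y_0)$. We have proved the bound at the vertices of
\begin{itemize}
\item the triangle $O$, $(\frac12,\frac3{14})$, $Y$, on which $\Gamma=1-\frac74(x-y)$;
\item the pentagon $(\frac12,\frac3{14})$, $(\frac12,0)$, $(0,0)$, $(y_0,y_0)$, $Y$, on which $\Gamma=2-3x$.
\end{itemize}
The Riesz--Thorin theorem gives it on both polygons. As $y_0\uparrow\frac3{10}$, they exhaust $\{y\le x\le\frac12\}\setminus\mathcal T$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:local}}
Let $\chi\ge0$ be a smooth cutoff to a small neighbourhood of a Hamiltonian circle, which lies on the sheet $\{\lambda_j=1\}$, say. Put
\[
m=\Im\frac{\chi}{\lambda_j-1-i\delta}=\frac{\chi\,\delta}{(\lambda_j-1)^2+\delta^2}.
\]
Since $\chi\Pi_j$ is smooth, \eqref{eq:trace} bounds $\|m\|$ by the norm in the theorem, for all $p$ and $q$. We have $m\ge0$, and $m\gtrsim\delta^{-1}$ where $|\tau-\rho^2|\lesssim\delta$ and $|\rho|\le c$. We test on three functions with $\hat f\ge0$ and write $u=m(D)f$.

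First, let $\hat f$ be a bump function on the box $|\eta_1-1|\le\delta^{1/2}$, $|\eta_2|\le\delta^{1/4}$, $|\tau|\le\delta$. Then $|u|\gtrsim\delta^{-1+7/4}$ on a small multiple of the dual box. Hence
\[
\|m\|\gtrsim\delta^{-1+\frac74(x-y)}.
\]

Second, let $\hat f=b(\eta)\phi(\tau/\delta)$ with bump functions $b$ and $\phi$ that equal one near the circle and on $[-2,2]$. Then $\|f\|_p\sim\delta^{1-x}$. Let $w=e^{-\delta|z|^2-\delta^2t^2}$. By positivity, $\widehat{wu}\gtrsim\delta^{-1}$ on the set $\{|\rho|\le\delta^{1/2},\ |\tau|\le\delta\}$, whose measure is $\sim\delta^{3/2}$. For $q\ge2$ we get $\delta^{-1/4}\lesssim\|wu\|_2\lesssim\delta^{2y-1}\|u\|_q$, that is,
\[
\|m\|\gtrsim\delta^{-(\frac14-x+2y)}.
\]
For $q<2$ this bound is not needed, since then $\frac14-x+2y\le\max\{1-\frac74(x-y),3y-1\}$.

Third, fix $f\in\mathcal S$ with $\hat f=1$ on $\supp\chi$. Let $w_R=e^{-|\cdot|^2/R^2}$ with $1\le R\le\delta^{-1}$. By positivity, $\widehat{w_Ru}\gtrsim R$ on the $R^{-1}$-neighbourhood of a fixed piece of $S$. Therefore
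\begin{equation}\label{eq:mass}
\|w_Ru\|_2^2\gtrsim R.
\end{equation}
For $q\ge2$, H\"older's inequality with $R=1$ and $R\sim\delta^{-1}$ gives $\|u\|_q\gtrsim\max(1,\delta^{1-3y})$. This extends to $q<2$ by log-convexity, because $\|u\|_2\gtrsim\delta^{-1/2}$, and $\|u\|_{5/2}\lesssim\delta^{-1/5}$ by the upper bound at $(1,\frac25)$. Finally, $W=\sum_RR^{-1}w_R^2\lesssim\langle\cdot\rangle^{-1}\langle\delta\,\cdot\rangle^{-1}$, so \eqref{eq:mass} yields
\[
|\log\delta|\lesssim\int W|u|^2\le\|W\|_3\|u\|_3^2\lesssim|\log\delta|^{\frac13}\|u\|_3^2.
\]
Thus $\|m\|\gtrsim|\log\delta|^{1/3}$ for $q=3$. The other lower bounds follow by duality. \qed

\subsection{Conclusion}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
By \eqref{eq:scale} and the symmetries, there are two cases. If $|\omega|=1$ and $|\Im\omega|\gtrsim1$, the norm is $\sim1$ by Section \ref{sub:high}. If $\omega=1+i\delta$ with $\delta$ small, the high frequencies contribute $O(1)$ by Section \ref{sub:high}, and Theorem \ref{thm:local} gives the upper bound. It also gives the lower bound, as $\beta(D)$ is bounded on $L^p_0$.
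\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LAP}]
We have $\mathcal H=\{\Gamma=0\}\setminus\mathcal E$, and this set is disjoint from $\mathcal T$. Since $p\le q$ is necessary, Theorem \ref{thm:local} and scaling show that the local bounds are uniform in $\delta$ exactly on $\mathcal H$.

To prove convergence, let $J$ and $\varphi$ be Schwartz functions. Write the pairing $\langle P(\omega\pm i\delta,D)^{-1}\beta(D)J,\varphi\rangle$ by \eqref{eq:spec} in polar coordinates. Along each ray $\Pi_j$ is constant and $\lambda_j$ is linear. By Sokhotsky's formula the radial integrals converge, with bounds uniform in the direction. So the pairing converges. Since $p<\infty$ and $q>1$, density and the uniform bound on $L^p$ give weak-$*$ convergence in $L^q$ for all $J\in L^p$. The divergence conditions pass to the limit.

By Section \ref{sub:high}, the high-frequency part is bounded from $L_0^{p_2}$ to $L^q_0$ and continuous in $\omega$. Finally, $u_\delta=P(\omega\pm i\delta,D)^{-1}J$ is bounded in $L^q$ and satisfies $P(\omega,D)u_\delta=J\pm\delta u_\delta$. Hence its limit solves the equation.
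\end{proof}

\section{Localization of Eigenvalues}\label{sec:eig}

The argument used in \cite{KL,S} now applies to fully anisotropic media. We state the outcome on the line of duality.

\begin{corollary}
Let $3\le s<\infty$, $\frac1q=\frac12-\frac1{2s}$ and $V\in L^s(\R^3;\C^{6\times6})$. If $\omega\notin\R$ and $(P(\omega,D)+V)u=0$ for some non-zero $u\in L^q_0$, then
\[
|\Im\omega|^{s-\frac74}\lesssim|\omega|^{\frac54}\|V\|_s^s.
\]
\end{corollary}

\begin{proof}
Let $p=q'$, so that $x-y=\frac1s$ and $\Gamma=1-\frac7{4s}$. The function $Vu=-P(\omega,D)u$ belongs to $L^p_0$. By \eqref{eq:sharp},
\[
\|u\|_q\lesssim|\omega|^{\frac5{4s}}|\Im\omega|^{-1+\frac7{4s}}\|V\|_s\|u\|_q.\qedhere
\]
\end{proof}

\section{Appendix}

The conical points and the circles go back to Hamilton, and the curvature of $S$ is computed in \cite{Li,MS} following Darboux. We give a short derivation of what we need.

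\begin{proof}[Proof of Lemma \ref{lem:geo}]
Put $X_i=\xi_i^2$ and $s=|\xi|^2$, and let $\{i,j,k\}=\{1,2,3\}$. Squaring $M(\xi)$ shows that $\lambda_1^2/s$ and $\lambda_2^2/s$ are the eigenvalues of the quadratic form $\varepsilon^{-1}$ on $\xi^\perp$. Its trace and determinant give, with $X_0=\xi_0^2$,
\[
F(\xi_0,\xi):=(X_0-\lambda_1^2)(X_0-\lambda_2^2)=X_0^2-X_0\sum_i(a_j+a_k)X_i+s\sum_ia_ja_kX_i.
\]
So $S=\{f=0\}$ with $f=F(1,\cdot)$. The same computation for $\varepsilon^{-1}-a_2$ gives
\begin{equation}\label{eq:lambda}
\lambda_{1,2}^2=a_2s+\tfrac12\Big(g_1\mp\sqrt{g_1^2+g_2^2}\Big)=1+\tfrac12\Big(g_0\mp\sqrt{g_1^2+g_2^2}\Big),
\end{equation}
where
\begin{gather*}
g_1=(a_3-a_2)X_1+(a_1+a_3-2a_2)X_2-(a_2-a_1)X_3,\\
g_2=2\sqrt{(a_3-a_2)(a_2-a_1)}\;\xi_2|\xi|,\qquad g_0=2a_2s+g_1-2.
\end{gather*}
The set $\mathcal O=\{g_1=g_2=0\}$ consists of two lines in the plane $\xi_2=0$, and $dg_1,dg_2$ are independent on $\mathcal O\setminus0$. The points of $S\cap\mathcal O$ are given by $a_2s=1$. This proves part 1.

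At a conical point $\zeta$, the forms $dg_1$ and $dg_2$ annihilate $\zeta$, while $dg_0(\zeta)=4$. So $(\eta_1,\eta_2,\tau)=(dg_1,dg_2,dg_0)$ are linear coordinates, and the assertions on $\Lambda_{j,r}$ follow from \eqref{eq:lambda}.

\smallskip

\emph{The curvature.} Write $F=\frac12X^tBX$ with $X=(X_0,\dots,X_3)$ and $B$ symmetric. All principal $3\times3$ minors of $B$ vanish, because $F$ factors into linear forms on each coordinate hyperplane. For $X_0=0$ this is clear, and for $X_i=0$ we have
\[
F=\big(X_0-a_i(X_j+X_k)\big)(X_0-a_kX_j-a_jX_k).
\]
Fix $\xi\in S$. Put $\bar\xi=(1,\xi)$, $Q_l=\partial F/\partial X_l$ and $\Xi=\diag(\bar\xi)$, and define
\[
A(t)=\diag(Q_0,\dots,Q_3)+t\,\Xi B\Xi,\qquad\pi(t)=\det A(t).
\]
The Hessian of $F$ at $\bar\xi$ is $2A(2)$. The polynomial $\pi$ has degree at most four and no cubic term, which implies $\pi(2)=9\pi(0)-8\pi(-1)-6\pi'(-1)$. Moreover, $A(t)\bar\xi=(1+t)\Xi Q$ and $\bar\xi\cdot A(t)\bar\xi=2(1+t)F=0$. In a basis starting with $\bar\xi$, the first row and column of $A(t)$ are thus divisible by $1+t$, and the corner entry vanishes. So $\pi(-1)=\pi'(-1)=0$, and
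\[
\det\nabla^2F(\bar\xi)=144\,Q_0Q_1Q_2Q_3.
\]
By Euler's identity, this determinant is nine times the bordered Hessian of $f$, which equals $-\mathcal K|\nabla f|^4$. Hence
\begin{equation}\label{eq:K}
\mathcal K=-16\,Q_0Q_1Q_2Q_3\,|\nabla f|^{-4}.
\end{equation}

On $S$ we have $\{\lambda_1^2,\lambda_2^2\}=\{1,1-Q_0\}$ and $\xi\cdot\nabla f=-2Q_0$. So $Q_0\ne0$ and $\nabla f\ne0$ on $S\setminus\mathcal O$. From $s\sum_i a_ja_kX_i=\lambda_1^2\lambda_2^2=1-Q_0$ we get
\[
sQ_i=-Q_0+(1-sa_j)(1-sa_k).
\]
By \eqref{eq:lambda}, $\lambda_1^2\le a_2s\le\lambda_2^2$. Thus $1-sa_2=\sigma Q_0$ with $\sigma\in[0,1]$, and
\[
sQ_1=-Q_0(1-\sigma+\sigma sa_3),\qquad sQ_3=-Q_0(1-\sigma+\sigma sa_1).
\]
It follows that $|Q_1|\sim|Q_3|\sim|Q_0|$ on $S$.

At $\zeta$ we have $sQ_2=(1-a_1/a_2)(1-a_3/a_2)\ne0$ and $\nabla f=2(\xi_iQ_i)_i=0$. On $S$ near $\zeta$, we have $|Q_0|=|g_0|=(g_1^2+g_2^2)^{1/2}\sim|\xi-\zeta|$. Now \eqref{eq:K} gives $|\mathcal K|\gtrsim|\xi-\zeta|^{-1}$, which completes part 2.

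\smallskip

\emph{The circles.} By \eqref{eq:K}, $\mathcal K$ vanishes exactly on the intersection of $S$ with the ellipsoid
\[
Q_2=a_3(a_1+a_2)\xi_1^2+2a_1a_3\xi_2^2+a_1(a_2+a_3)\xi_3^2-(a_1+a_3)=0.
\]
Let $\ell_1,\dots,\ell_4$ be the affine functions
\[
\sqrt{a_3-a_1}\pm\sqrt{a_3(a_2-a_1)}\,\xi_1\pm\sqrt{a_1(a_3-a_2)}\,\xi_3.
\]
Comparing coefficients, we find
\begin{equation}\label{eq:tropes}
4a_1a_3f=Q_2^2-\ell_1\ell_2\ell_3\ell_4.
\end{equation}
So the intersection is the union of the sets $\{Q_2=\ell_l=0\}$. Each plane $\{\ell_l=0\}$ meets the interior of the ellipsoid. Indeed, with $s_1=\frac{a_2-a_1}{a_2+a_1}$ and $s_3=\frac{a_3-a_2}{a_3+a_2}$, this is equivalent to
\[
\frac{a_3-a_1}{a_3+a_1}=\frac{s_1+s_3}{1+s_1s_3}<s_1+s_3.
\]
We thus obtain four ellipses. They avoid the conical points, where $Q_2\ne0$. They are disjoint, because \eqref{eq:tropes} would give $\nabla f=0$ at a common point.

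Near the first ellipse, choose the sign so that $\ell=\pm\ell_2\ell_3\ell_4>0$ and set $\tau=\pm\ell_1$. Choose $\eta$ so that the ellipse is the unit circle. On it $\partial_\tau f\ne0$ and $\nabla_\eta f=0$. So $S$ is an analytic graph $\tau=\psi(\eta)$ with $\psi=0$ and $\nabla\psi=0$ on the circle. By \eqref{eq:tropes}, $\psi=\rho^2$ with $\rho=(Q_2/\sqrt\ell\,)(\eta,\psi(\eta))$. Since $Q_2(\eta,0)$ is a positive multiple of $|\eta|^2-1$, we have $\nabla\rho\ne0$ on the circle. This proves part 3.
\end{proof}

\end{document}
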